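\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm,longtable}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theoremintr}{Theorem}
\renewcommand{\thetheoremintr}{\Alph{theoremintr}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarkintr}[theoremintr]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sph}{\mathbbm{1}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MU}{\mathrm{MU}}
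\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Wall}{\mathcal{W}}
\newcommand{\Cyc}{\mathrm{Z}}
\newcommand{\Bnd}{\mathrm{B}}
\newcommand{\Hml}{\mathrm{H}}
\newcommand{\km}{\mathrm{k}^{\mathrm M}}
\newcommand{\ukm}{\underline{\mathrm{k}}^{\mathrm M}}
\newcommand{\cd}{\operatorname{cd}_2}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\prt}{\operatorname{par}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname*{colim}}

\title{The integral geometric diagonal of the special linear algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The ring $\pi_{2*,*}(\MSL)$ is determined over all fields, all discrete valuation rings, all equicharacteristic or unramified regular local rings, and over $\Z$. No prime is inverted and the residue characteristic is arbitrary. When $2$ is invertible, the answer is the integral form of Zolotarev's pullback square. When $2$ is not invertible, that form is false, and we find the correct one. The main steps are a purity theorem for $\MSL$ over discrete valuation rings and the computation of $\MSL[\eta^{-1}]$ in residue characteristic $2$. For an arbitrary regular local ring of mixed characteristic $(0,p)$ with $p$ odd, we show that the description with $p$ inverted holds if and only if the Gersten--Witt complex with $p$ inverted is acyclic.
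\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Conner and Floyd \cite{CF} computed the special unitary cobordism groups by means of the cofiber of the Hopf map on $\MSU$, which is a direct summand of $\MU$. The Bockstein operator turns the homotopy groups of this cofiber into a chain complex. Its cycles $\Cyc_*$ form a subring of the Lazard ring $\Laz_*$, and its homology is
\[\Hml_*=\F_2[\omega_2,\omega_8,\omega_{12},\omega_{16},\dots],\]
graded by complex dimension. Only the subring $\Hml_{4*}$ is represented by $\mathrm{SU}$-manifolds. The other half of $\Hml_*$ accounts for the torsion in $\pi_{2*}(\MSU)$.

Voevodsky \cite{Voe98} conjectured that $\pi_{2*,*}(\MGL)\cong\Laz_*$ over every regular local ring. After inverting the exponential characteristic $e$ of the residue field, this was proved by Hopkins, Morel and Hoyois over fields \cite{Hoy}, and by Spitzweck over local rings that are regular over a discrete valuation ring \cite{Spi20}. The recent integral Hopkins--Morel isomorphism of Bachmann and Hopkins \cite{BH26} removes the need to invert $e$. Chen and Ding \cite{CD} deduce the conjecture for all regular local rings, assuming the recently announced resolution of singularities.

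For the spectrum $\MSL$ of Panin and Walter \cite{PW}, the first computations are due to Yakerson \cite{Yak} and to Levine, Yang and Zhao \cite{LYZ}. Its $\eta$-periodization was computed by Bachmann and Hopkins over fields \cite{BH20} and by Bachmann over Dedekind domains \cite{Bac22}, in both cases with $2$ invertible. Zolotarev \cite[Theorem D]{Zol} then proved that
\begin{equation}\label{eq:zol}
\pi_{2*,*}(\MSL_k)[1/e]\cong\Big(\pi_{2*}(\MSU)\times_{\F_2[y_4,y_8,\dots]}\W(k)[y_4,y_8,\dots]\Big)[1/e]
\end{equation}
for a field or a discrete valuation ring $k$ with $e\neq2$. He also pointed out that the integral conjecture for $\MGL$ would make the inversion of $e$ unnecessary for these rings. The later papers on slices of $\MSL$ \cite{NRZ} and on metalinear cobordism \cite{NZ} invert $e$ as well. The closest work in residue characteristic $2$ is the computation of the $p$-complete stable stems of fields of characteristic $p$ in \cite{BH26}, and the paper of R\"ondigs \cite{Ron} on the sphere spectrum over $\Z$. The latter proves purity for very effective hermitian K-theory over Dedekind schemes and studies connective Witt theory in characteristic $2$.

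The purpose of this paper is to compute $\pi_{2*,*}(\MSL)$ integrally, in every residue characteristic, and over regular local rings of any dimension in the class considered by Spitzweck.

\subsection{Overview of results}
We say that a regular local ring $R$ is \emph{of smooth type} if it receives a regular homomorphism from a field or a discrete valuation ring. All fields, all discrete valuation rings, and all equicharacteristic or unramified regular local rings are of smooth type. If such a ring has mixed characteristic $(0,p)$, then $\bar R=(R/p)_{\mathrm{red}}$ is a regular local ring.

For a regular domain $R$ we write $\W(R)$ for the \emph{unramified} Witt ring. It consists of the Witt classes of symmetric bilinear forms over the fraction field whose second residues vanish at all primes of height one. For fields and Dedekind domains this is the usual Witt ring \cite[Chapter IV]{MH}. We put
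\[M=\MSL[\eta^{-1}],\qquad A_n(R)=\pi_{2n,n}(\MSL_R),\qquad M_n(R)=\pi_{2n,n}(M_R).\]

The first result connects the two fibers in mixed characteristic.

\begin{theoremintr}\label{thm:A}
Let $D$ be a discrete valuation ring of mixed characteristic with uniformizer $\pi$, closed point $i\colon\Spec\kappa\to\Spec D$ and generic point $j\colon\Spec K\to\Spec D$. Then the map
\[(1,[\pi])\colon\MSL_\kappa\oplus\Sigma^{-1,-1}\MSL_\kappa\to i^*j_*\MSL_K\]
is an equivalence. In particular, $i^!\MSL_D\simeq\Sigma^{-2,-1}\MSL_\kappa$.
\end{theoremintr}

Together with a direct computation over fields of characteristic $2$, it gives the $\eta$-periodic ring.

\begin{theoremintr}\label{thm:B}
There are classes $y_{4m}\in M_{4m}(\Z)$ for $m\geq1$, and a class $y_2\in M_2(\F_2)$ with $y_2^2=y_4$, such that for every regular local ring $R$ of smooth type
\[M_*(R)\cong\begin{cases}
\W(R)[y_4,y_8,y_{12},\dots], & \text{if } 1/2\in R,\\
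\W(R)[y_2,y_8,y_{12},\dots], & \text{if } 2=0 \text{ in } R,\\
\big(\W(R)\oplus\W(\bar R)\,\varepsilon\big)[y_4,y_8,y_{12},\dots], & \text{if $R$ has mixed characteristic } (0,2).
\end{cases}\]
Here $\varepsilon$ has degree $1$ and $\varepsilon^2=0$. The third formula also holds for $R=\Z$, with $\bar R=\F_2$.
\end{theoremintr}

In Section \ref{sec:2} we define a natural ring map $\chi\colon M_*(R)\to\Hml_*$. It is the rank modulo $2$ on $\W(R)$, it kills $\W(\bar R)\varepsilon$, and it identifies $\F_2[y_4,y_8,\dots]$ with $\Hml_{4*}$ and $y_2$ with $\omega_2$. The main result is the following.

\begin{theoremintr}\label{thm:C}
Let $R$ be a regular local ring of smooth type, or $R=\Z$. If $2\neq0$ in $R$, there is a cartesian square of graded rings as on the left. If $2=0$ in $R$, there is one as on the right.
\[\xymatrix{\pi_{2*,*}(\MSL_R)\ar@{->>}[r]\ar@{->>}[d]&\pi_{2*}(\MSU)\ar@{->>}[d]&&\pi_{2*,*}(\MSL_R)\ar@{->>}[r]\ar@{->>}[d]&\Cyc_*\ar@{->>}[d]\\
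M_*(R)\ar@{->>}[r]^-{\chi}&\Hml_{4*}&&M_*(R)\ar@{->>}[r]^-{\chi}&\Hml_*}\]
In both squares $M_*(R)$ is the quotient by the annihilator of $\eta$, and it is given by Theorem \ref{thm:B}.
\end{theoremintr}

\begin{remarkintr}
\begin{enumerate}
\item Let $\I(R)\subset\W(R)$ be the ideal of classes of even rank. If $2\neq0$, then $A_n(R)$ is the direct sum of $\pi_{2n}(\MSU)$ and one more group. That group is $\I(R)^{\prt(m)}$ for $n=4m$, it is $\W(\bar R)^{\prt(m)}$ for $n=4m+1$ when $1/2\notin R$, and it is zero otherwise. If $2=0$, then $A_n(R)\cong\Cyc_n$ for odd $n$ and $A_n(R)\cong\Cyc_n\oplus\I(R)^{\prt(\lfloor n/4\rfloor)}$ for even $n$. With $\GW=\Z\oplus\I(R)$, the first groups are as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline & $A_0$ & $A_1$ & $A_2$ & $A_3$ & $A_4$ & $A_5$\\
\hline $1/2\in R$ & $\GW$ & $\Z/2$ & $\Z$ & $\Z$ & $\GW\oplus\Z$ & $\Z^2\oplus\Z/2$\\
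\hline $2=0$ & $\GW$ & $0$ & $\GW$ & $\Z$ & $\GW\oplus\Z$ & $\Z^2$\\
\hline otherwise & $\GW$ & $\Z/2\oplus\W(\bar R)$ & $\Z$ & $\Z$ & $\GW\oplus\Z$ & $\Z^2\oplus\Z/2\oplus\W(\bar R)$\\
\hline
\end{tabular}
\end{center}
The column $A_1$ shows that, for these rings, the integral form of \eqref{eq:zol} holds exactly when $1/2\in R$.
\item Over a perfect field of characteristic $2$ we get $\pi_{2*,*}(\MSL)\cong\Cyc_*$, which is torsion free. The group $\Cyc_2$ is generated by the class with Chern numbers $c_1^2=0$ and $c_2=12$, half the class of a K3 surface. Nonclassical Enriques surfaces have these Chern numbers and trivial canonical bundle \cite{BM}. Their classes (see \cite[\S3]{LYZ}) therefore generate $\pi_{4,2}(\MSL)$ and represent $y_2$.
\end{enumerate}
\end{remarkintr}

One would like to treat all regular local rings. We do not achieve this. The last result shows that doing so involves the Gersten conjecture for Witt groups, which to our knowledge is open for ramified rings.

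\begin{theoremintr}\label{thm:E}
Let $R$ be any regular local ring of mixed characteristic $(0,p)$ with $p$ odd. After inverting $p$, the left square of Theorem \ref{thm:C} is cartesian. Moreover, $M_*(R)[1/p]\cong\W(R)[1/p][y_4,y_8,\dots]$ if and only if the Gersten--Witt complex of $R$, with $p$ inverted, has no cohomology in positive degrees. In particular, \eqref{eq:zol} holds for $R$ if $\dim R\leq4$.
\end{theoremintr}

The integral statements depend on the preprint \cite{BH26}. Theorem \ref{thm:E} also uses a purity theorem of Jin and a moving theorem of Chen and Ding. Resolution of singularities is not used.

\subsection{Organization}
Section \ref{sec:2} reduces the problem to the map $\chi$. Section \ref{sec:3} proves a connectivity estimate for $\MSL/2$ and treats fields of characteristic $2$. Theorem \ref{thm:A} is proved in Section \ref{sec:4}, Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:5}, and Theorem \ref{thm:E} in Section \ref{sec:6}. Appendix \ref{app} lists the topological facts that we use.

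\subsection{Table of notation}\mbox{}
\begin{longtable}{p{2.7cm}|p{12.3cm}}
$E\{w\}$ & $\Sigma^{w,w}E$\\
$E(X)$ & spectrum of maps $\sph_X\to E_X$, so that $\pi_{a,b}(E_X)=\pi_{a-b}E\{-b\}(X)$\\
$\SH(S)_{\geq0}$ & subcategory generated under colimits and extensions by $\Sigma^\infty_+X\{w\}$, with $X$ smooth and $w\in\Z$\\
$M$, $N$ & $\MSL[\eta^{-1}]$ and $\MSL/2$; we identify $M_n(X)$ with $\pi_nM(X)$ using $\eta$\\
$\HZ$, $H^{a,w}$ & Spitzweck's motivic cohomology spectrum \cite{Spi18} and its cohomology groups\\
$[u]$, $\langle u\rangle$ & the map $\sph\to\sph\{1\}$ defined by a unit $u$, and $1+\eta[u]$\\
$\km_w$ & Milnor K-theory modulo $2$\\
$\ukm_w$, $\underline{\W}$, $\underline{\I}^w$ & the unramified sheaves attached to $\km_w$, $\W$ and $\I^w$\\
$\prt(n)$ & number of partitions of $n$\\
\end{longtable}
By \emph{continuity} we mean that $E(-)$ commutes with filtered colimits of rings.

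\section{Reduction to the \texorpdfstring{$\eta$}{eta}-periodic ring}\label{sec:2}
In this section we collect the results that we quote and then express $A_*$ through $M_*$, see Proposition \ref{prop:square}. The method is that of Conner and Floyd, in the motivic form due to Zolotarev \cite{Zol}.

\subsection{Recollections}
\begin{enumerate}
\item[(F1)] Over a field $k$, a spectrum lies in $\SH(k)_{\geq0}$ if and only if its homotopy sheaves vanish in negative degrees. Homotopy sheaves are strictly $\A^1$-invariant. On a connected essentially smooth scheme their sections inject into the generic stalk. They have no higher Nisnevich cohomology on essentially smooth local schemes, nor on semilocal ones if $k$ is infinite \cite{Mor05,Mor12,CHK}. Over a Dedekind domain, the homotopy sheaves of an object of $\SH_{\geq0}$ vanish in degrees $<-1$ \cite{Dru}.

\item[(F2)] On essentially smooth schemes over a field or a Dedekind domain, $\Z(w)=0$ for $w<0$, $\Z(0)=\Z$ and $\Z(1)=\Gm[-1]$. For a local ring $R$ of such a scheme, $H^{a,w}(R)=0$ if $a>w$ \cite[Corollary 4.4]{Gei}. In the notation of Theorem \ref{thm:A}, $i^!\HZ\simeq\Sigma^{-2,-1}\HZ$ \cite[\S7]{Spi18}, \cite{FS}. Thus, for $R$ local and essentially smooth over $D$, the localization sequence gives $H^{a,w}(R[1/\pi])=0$ for $a>w$. The same vanishing statements follow with $\Z/2$-coefficients.

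\item[(F3)] Over $\Z$, the slices of $\MGL$ are $\Sigma^{2q,q}\HZ\otimes\Laz_q$, compatibly with the map $\Laz_*\to\pi_{2*,*}(\MGL)$ \cite[Theorems 7.2 and 7.3]{BH26}. By the argument of \cite{Spi10}, the effective cover $\mathrm f_q\MGL$ is then a colimit of spectra $\Sigma^{2m,m}\MGL$ with $m\geq q$, so it lies in $\SH(\Z)_{\geq q}$. Over other bases we use the pullback of this tower.

\item[(F4)] On essentially smooth schemes over a field of characteristic $\neq2$, we have $H^{a,w}(-,\Z/2)\cong H^a_{\text{\'et}}(-,\Z/2)$ for $a\leq w$, and there is a triangle $\Z/2(w-1)\to\Z/2(w)\to\ukm_w[-w]$ \cite{Voe03}. For a field $F$ of characteristic $2$, $H^{a,w}(F,\Z/2)=0$ if $a\neq w$ \cite{GL}. For every field, $\km_w(F)\cong\I^w(F)/\I^{w+1}(F)$, compatibly with residues \cite{OVV,Kat}. Finally, $\I^w(F)=0$ if $w>\cd F$ in characteristic $\neq2$, and if $2^w>[F:F^2]$ in characteristic $2$; see \cite{EKM}.

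\item[(F5)] There are classes $y_{4m}\in M_{4m}(\Z[1/2])$ such that $M_*(F)=\W(F)[y_4,y_8,\dots]$ for every field $F$ of characteristic $\neq2$ \cite[Corollary 1.3(3)]{BH20}, \cite[Proposition 5.6]{Bac22}.

\item[(F6)] Over any base there is a cofiber sequence $\MSL/\eta\to\MGL\xrightarrow{\Delta}\Sigma^{4,2}\MGL$, whose first map extends $\MSL\to\MGL$. Its complex realization is the sequence of Appendix \ref{app}. Complex realization induces a ring isomorphism $A_*(\C)\cong\pi_{2*}(\MSU)$ \cite[Theorems A and D]{Zol}.
\end{enumerate}

\subsection{Admissible rings}
\begin{definition}
A ring $R$ is \emph{admissible} if $\Laz_*\to\pi_{2*,*}(\MGL_R)$ is bijective and $\pi_{a,b}(\MGL_R)=0$ for $a<2b$.
\end{definition}

\begin{lemma}\label{lem:adm}
The rings $\Z$ and $\Z[1/2]$ and all regular local rings of smooth type are admissible.
\end{lemma}
\begin{proof}
We follow \cite{Spi20}. By Popescu's theorem \cite{Pop86} and continuity, the local rings may be assumed essentially smooth. By (F2), $H^{a,w}(R)$ vanishes for $w<0$, and also for $a\geq2w$ apart from $H^{0,0}=\Z$. For $\Z$ and $\Z[1/2]$ we use here that the dimension is one and the Picard group is trivial. The slice tower converges by (F1) and (F3). The $q$-th slice contributes $H^{2q-a,q-b}(R)\otimes\Laz_q$ to $\pi_{a,b}$. This group is zero for all $a$ if $q<b$. For $a\leq2b$ it is zero unless $a=2b=2q$, and then it equals $\Laz_b$.
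\end{proof}

Let $(\Wall_*,\delta)$ be the Conner--Floyd complex, with cycles $\Cyc_*$, boundaries $\Bnd_*$ and homology $\Hml_*$.

\begin{lemma}\label{lem:retract}
Over $\Z$, the spectrum $\MSL/\eta$ is a retract of $\MGL$. For admissible $R$, the groups $\pi_{a,b}(\MSL_R/\eta)$ vanish for $a<2b$, and $\pi_{2*,*}(\MSL_R/\eta)\subset\Laz_*$ with its Bockstein operator is the complex $(\Wall_*,\delta)$.
\end{lemma}
\begin{proof}
By the Thom isomorphism and Lemma \ref{lem:adm}, $\MGL^{2*,*}(\MGL_\Z)$ consists of the homogeneous power series in the Chern classes over $\Laz_*$. So complex realization maps it bijectively to $\MU^{2*}(\MU)$. The topological right inverse of $\Delta$ therefore lifts to a right inverse over $\Z$. This proves the first claim and the vanishing. The realization and base change maps
\[\Wall_*\leftarrow\pi_{2*,*}(\MSL_\Z/\eta)\to\pi_{2*,*}(\MSL_R/\eta)\]
are retracts of isomorphisms, and they commute with the Bockstein operators.
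\end{proof}

Let $R$ be admissible. By the lemma, $\eta\colon\pi_{2n+m,n+m}(\MSL_R)\to\pi_{2n+m+1,n+m+1}(\MSL_R)$ is surjective for $m=0$ and bijective for $m>0$. We obtain an exact sequence
\begin{equation}\label{eq:cf}
A_{n+1}(R)\xrightarrow{f}\Wall_{n+1}\xrightarrow{d}A_n(R)\xrightarrow{\lambda}M_n(R)\to0,\qquad fd=\delta,
\end{equation}
in which $\lambda$ is the localization map and $\ker\lambda$ is the annihilator of $\eta$. The map $f$ is a ring homomorphism $A_*(R)\to\Cyc_*$, and $f(\ker\lambda)=\Bnd_*$. Hence $f$ induces a ring homomorphism, natural in $R$,
\[\chi\colon M_*(R)\to\Hml_*.\]

\begin{proposition}\label{prop:square}
Let $R$ be admissible.
\begin{enumerate}
\item The map $(f,\lambda)\colon A_n(R)\to\Cyc_n\times_{\Hml_n}M_n(R)$ is surjective. Its kernel is isomorphic to the cokernel of $\chi\colon M_{n+1}(R)\to\Hml_{n+1}$.
\item Let $R\to R'$ be a map of admissible rings for which the images of $\chi$ agree. Then $A_*(R)\cong A_*(R')\times_{M_*(R')}M_*(R)$.
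\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:cf}, the kernel of $\lambda$ in degree $n$ is $\Wall_{n+1}/f(A_{n+1})$. Here $f(A_{n+1})$ is the preimage in $\Cyc_{n+1}$ of the image of $\chi$. This kernel maps onto $\Bnd_n$ by $\delta$, with kernel $\Cyc_{n+1}/f(A_{n+1})$, which proves (1). In (2), the two surjections $\lambda$ have the same kernel.
\end{proof}

By (F6) and Appendix \ref{app}, the image of $\chi$ over $\C$ is $\Hml_{4*}$. By (F5), both $M_{4m}(\C)$ and $\Hml_{4m}$ have dimension $\prt(m)$ over $\F_2$. Therefore
\begin{equation}\label{eq:chiC}
\chi\colon M_*(\C)=\F_2[y_4,y_8,\dots]\xrightarrow{\ \simeq\ }\Hml_{4*}.
\end{equation}

\section{Convergence and fields of characteristic two}\label{sec:3}
In this section we show that the twists of $N=\MSL/2$ become highly connective at a linear rate, see Proposition \ref{prop:conv}. We then compute $M_*$ over fields of characteristic $2$, see Theorem \ref{thm:char2}.

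Away from characteristic $2$, convergence theorems of this kind are proved in \cite{HKO,Lev13,BEO}. We give a proof that works in all characteristics. It uses semilocal simplices as in \cite{BF}, and its last step is modelled on the transfer arguments of \cite{Lev13,Bac18}.

\subsection{A connectivity estimate}
Call a functor from $\SH(k)$ to spectra \emph{bounded} if it is exact and sends $\SH(k)_{\geq0}$ to $r$-connective spectra for some integer $r$.

\begin{lemma}\label{lem:dev}
Let $T$ be bounded and let $b\in\Z\cup\{-\infty\}$. Suppose that $T(\HZ/2\{w\})$ is $(w-b)$-connective for all $w$. Then so is $T(N/\eta^t\{w\})$ for all $t\geq1$. If the connectivity of $T(N\{w\})$ tends to infinity with $w$, then $T(N\{w\})$ is $(w-b)$-connective as well.
\end{lemma}
\begin{proof}
The spectrum $T(\Sigma^{2q,q}\HZ/2\{w\})$ is $(w+2q-b)$-connective, and the connectivity of $T(\mathrm f_q\MGL/2\{w\})$ tends to infinity with $q$. By (F3), the claim holds for $\MGL/2$. It passes to the retract $N/\eta$, and by extensions to $N/\eta^t$. For the last assertion use the cofiber sequence $N\{w+t\}\to N\{w\}\to N/\eta^t\{w\}$ and let $t$ grow.
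\end{proof}

\begin{proposition}\label{prop:conv}
Let $k$ be a perfect field. Put $c=0$ if $k$ has characteristic $2$ and $c=\cd k$ otherwise, and assume that $c<\infty$. If $F/k$ has finite transcendence degree $d$, then $N\{w\}(F)$ is $(w-c-d)$-connective.
\end{proposition}
\begin{proof}
By continuity we consider only finitely generated $F/k$. We may also assume that $k$ is infinite. Indeed, if $k$ is finite, we pass to its $\Z_l$-extension, for an odd prime $l$ such that this extension is linearly disjoint from $F$. At each finite level, restriction followed by transfer is multiplication by an element of odd rank in $\GW(k)$. Such an element is invertible in $\GW(k)_{(2)}$, so restriction is injective on the homotopy groups of $N$.

\emph{Step 1.} By (F4), $H^{a,w}(F,\Z/2)=0$ for $a>c+d$. By Lemma \ref{lem:dev}, $N/\eta^t\{w\}(F)$ is $(w-c-d)$-connective. By (F1) and the bound on Nisnevich cohomological dimension, $N/\eta^t\{w\}(X)$ is then $(w-c-2\dim X)$-connective for smooth $X$. Put
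\[E=\lim\big(\cdots\xrightarrow{\eta}N\{1\}\xrightarrow{\eta}N\big),\qquad Q_w=\cofib(E\to N\{w\})\simeq\lim_tN/\eta^t\{w\}.\]
The spectrum $Q_w(X)$ is $(w-c-2\dim X-1)$-connective. By continuity, the same bound holds on every localization of $X$. In particular, $\pi_aE(F)\cong\pi_aN\{w\}(F)$ for $w$ large. Since $\eta$ is invertible on $E$, it follows that $E$, and hence $Q_w$, lies in $\SH(k)_{\geq0}$. It suffices to prove that $E=0$, for then $N\{w\}\simeq Q_w$ and the last part of Lemma \ref{lem:dev} applies.

\emph{Step 2.} Let $\hat\Delta^m_F$ be the semilocalization of the algebraic simplex $\Delta^m_F$ at its vertices. Levine's theorem identifies the sections over $F$ of the zeroth slice of a spectrum $G$ with $|G(\hat\Delta^\bullet_F)|$; see \cite{Lev08} and \cite[\S4]{BF}. Since $N$ is effective, $|N\{w\}(\hat\Delta^\bullet_F)|=0$ for $w\geq1$. Thus $\Sigma|E(\hat\Delta^\bullet_F)|\simeq|Q_w(\hat\Delta^\bullet_F)|$. By (F1) and Step 1, $Q_w(\hat\Delta^m_F)$ is both connective and $(w-c-2d-2m-1)$-connective. The connectivity of the realization therefore tends to infinity with $w$, and $|E(\hat\Delta^\bullet_F)|=0$.

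\emph{Step 3.} Suppose that $E\neq0$, and let $\mathcal F$ be its lowest nonzero homotopy sheaf. By Step 2 and (F1), every element of $\mathcal F(F)$ has the form $\alpha(0)-\alpha(1)$ with $\alpha\in\mathcal F(\hat\Delta^1_F)\subset\mathcal F(F(t))$.

The sheaf $\mathcal F$ underlies a homotopy module on which $\eta$ is invertible. Hence it is a $\underline{\W}$-module, and it has residue maps \cite{Mor12}. For a closed point $x\in\mathbb P^1_F$, let $\partial_x\colon\mathcal F(F(t))\to\mathcal F(F(x))$ be the residue with respect to the uniformizer $\varpi$, where $\varpi$ is the monic polynomial of $x$, or $1/t$ if $x=\infty$. It satisfies $\partial_x(\langle u\rangle\beta)=\langle u(x)\rangle\partial_x\beta$ if $u$ is a unit at $x$. If $\beta$ is regular at $x$, then $\partial_x\beta=0$ and $\partial_x(\langle\varpi\rangle\beta)=\beta(x)$. By strict $\A^1$-invariance, the sequence
\[0\to\mathcal F(F)\to\mathcal F(F(t))\to\textstyle\bigoplus_{x\in\A^1_F}\mathcal F(F(x))\to0\]
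is exact. So there are unique $\W(F)$-linear maps $\tau_x\colon\mathcal F(F(x))\to\mathcal F(F)$ with $\partial_\infty=\sum_x\tau_x\partial_x$. Evaluation on $\langle t-x\rangle\mathcal F(F)$ shows that $\tau_x=\mathrm{id}$ for rational $x$. We apply the identity to $(\langle u\rangle-1)\alpha$ with $u=t/(t-1)$. Since $u(\infty)=1$ and $\langle-1\rangle=-1$, we get
\[\alpha(0)-\alpha(1)=\sum_{x\neq0,1}\tau_x\big((\langle u(x)\rangle-1)\,\partial_x\alpha\big).\]
Consequently $\I^n(F)\mathcal F(F)\subset\sum_x\tau_x\big(\I^{n+1}(F(x))\mathcal F(F(x))\big)$ for all $n\geq0$. The ideals $\I^n$ vanish on all fields of transcendence degree $d$ once $n>c+d$. Descending induction on $n$, for all these fields at once, gives $\mathcal F(F)=0$. As $d$ is arbitrary, $\mathcal F=0$, a contradiction.
\end{proof}

\subsection{Fields of characteristic two}
\begin{theorem}\label{thm:char2}
The map $\chi\colon M_*(\F_2)\to\Hml_*$ is an isomorphism. For every field $F$ of characteristic $2$, the product map $\W(F)\otimes_{\F_2}M_*(\F_2)\to M_*(F)$ is an isomorphism.
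\end{theorem}
\begin{proof}
We first work over $\F_2$. By (F4), $H^{*,*}(\F_2,\Z/2)$ is concentrated in bidegree $(0,0)$. By (F3), $\pi_{a,b}(\MGL/2)=0$ for $a\neq2b$, and the same holds for the retract $N/\eta$. If $a>2b$, it follows that $\eta^t\colon\pi_{a-t,b-t}(N)\to\pi_{a,b}(N)$ is surjective for all $t$. Its source vanishes for large $t$ by Proposition \ref{prop:conv}. Thus $\pi_{a,b}(N)=0$ for $a>2b$, and $\pi_{2n-1,n-1}(\MSL)$ is $2$-divisible. In characteristic $2$ we have $2\eta=(1+\langle-1\rangle)\eta=0$. Therefore
\[\ker(f\colon A_n(\F_2)\to\Cyc_n)=\eta\cdot\pi_{2n-1,n-1}(\MSL)=0\]
for all $n$. By Proposition \ref{prop:square}(1), this kernel is an extension of $\ker\chi$ in degree $n$ by $\operatorname{coker}\chi$ in degree $n+1$. So $\chi$ is bijective.

For the second claim we may assume that $F$ is finitely generated, of transcendence degree $d$. Choose a basis of $\km_*(F)$ consisting of symbols $\sigma=\{u_1,\dots,u_{n_\sigma}\}$. We have $n_\sigma\leq d$. The products $[u_1]\cdots[u_{n_\sigma}]$ define a bounded, colimit preserving functor on $\SH(\F_2)$,
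\[T(E)=\cofib\Big(\bigoplus_\sigma E\{-n_\sigma\}(\F_2)\to E(F)\Big).\]
By (F4), $T(\HZ/2\{w\})=0$ for all $w$. Proposition \ref{prop:conv} and Lemma \ref{lem:dev} with $b=-\infty$ give $T(N\{w\})=0$, and hence $T(M)/2=0$. Since $2=0$ on $M$, we get $T(M)=0$. This means that $M_*(F)$ is a free $M_*(\F_2)$-module on the elements $\prod_l(\langle u_l\rangle-1)$. By (F4), these elements form an $\F_2$-basis of $\W(F)$.
\end{proof}

\section{Purity over discrete valuation rings}\label{sec:4}
In this section we prove Theorem \ref{thm:A}. Purity for $\MGL$ shows that $\eta$ acts invertibly on the defect of purity for $\MSL$. An estimate for nearby cycles then forces the defect to vanish.

We keep the notation of Theorem \ref{thm:A}, and let $p$ be the characteristic of $\kappa$. For $E\in\SH(\Z)$ put
\[C(E)=\cofib\big((1,[\pi])\colon E_\kappa\oplus E_\kappa\{-1\}\to i^*j_*E_K\big)\simeq\cofib\big(E_\kappa\{-1\}\to\Sigma i^!E_D\big).\]
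The functor $C$ commutes with colimits and twists. We call $E$ \emph{pure} if $C(E)=0$ for all pairs $(D,\pi)$. By the localization theorem,
\begin{equation}\label{eq:pushout}
(i^*j_*E_K)(\kappa)\simeq E(\kappa)\sqcup_{E(D)}E(K).
\end{equation}

\subsection{First reductions}
Call $D$ \emph{small} if it is complete, $\kappa$ has finite transcendence degree over $\F_p$, and $\cd K<\infty$.

\begin{lemma}\label{lem:small}
If $C(E)\{w\}(\kappa)=0$ for all $w$ and all $(D,\pi)$ with $D$ small, then $E$ is pure.
\end{lemma}
\begin{proof}
By smooth base change and continuity, $C(E)$ commutes with base change along regular local homomorphisms of discrete valuation rings. As $K$ has characteristic zero, $D\to\hat D$ is such a homomorphism, and it does not change $\kappa$.

If $K$ is finitely generated, then $\hat D$ is small. Indeed, $\kappa$ has finite transcendence degree. Moreover, $\hat K$ has the same absolute Galois group as the henselization of $K$. The latter has finite transcendence degree over the henselization of $\Q$ at $p$, whose cohomological dimension is $2$. So $C(E)\{w\}(\kappa)=0$ whenever $K$ is finitely generated.

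An arbitrary $D$ is the filtered union of the rings $D\cap K_0$, where $K_0\subset K$ is a finitely generated field containing $\pi$. By \eqref{eq:pushout} and continuity, the vanishing holds for every $D$. Finally, the function field of a connected smooth $\kappa$-scheme is the residue field of a discrete valuation ring essentially smooth over $D$. Hence all generic stalks of the homotopy sheaves of $C(E)$ vanish, and $C(E)=0$ by (F1).
\end{proof}

\begin{lemma}\label{lem:mglpure}
The spectra $\HZ$ and $\MGL$ are pure.
\end{lemma}
\begin{proof}
By (F2), $C(\HZ)\{1\}$ is the cofiber of an endomorphism of $\HZ_\kappa$. Since $\HZ_\kappa$ is the zeroth slice of the sphere \cite{Lev08}, this endomorphism is determined by the image of $1$. That image is the class of $\pi$ in $K^\times/D^\times\cong\Z$, which is a generator. So $\HZ$ is pure. By (F3), $C(\MGL)\simeq C(\mathrm f_q\MGL)$ for every $q$. By (F1) and \eqref{eq:pushout}, the connectivity of $C(\mathrm f_q\MGL)\{w\}(\kappa)$ tends to infinity with $q$. Now apply Lemma \ref{lem:small}.
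\end{proof}

\subsection{Nearby cycles}
In this subsection $D$ is small and $c=\cd K$. For $E\in\SH(K)$, consider the Nisnevich sheaf of spectra $G\colon X\mapsto E(X_K)$ on smooth $D$-schemes. Let $\Psi E$ be the cofiber of $G\wedge\Spec(K)_+\to G$, formed in Nisnevich sheaves without $\A^1$-localization. Its stalks vanish on the generic fiber and agree with those of $G$ on the special fiber. Therefore
\[\Psi E(X)\simeq R\Gamma_{\mathrm{Nis}}(X_\kappa,i^{-1}G),\]
where $i^{-1}$ denotes pullback between the small Nisnevich sites.

\begin{proposition}\label{prop:nearby}
Let $X=\A^m_D\times\Gm^s$ and $n=m+s$. Then $\Psi(N\{w\})(X)$ is $(w-n-c)$-connective.
\end{proposition}
\begin{proof}
Put $Y=X_\kappa$ and $T(E)=\Psi E(X)$. The stalks of $i^{-1}G$ are the spectra $E(\mathcal O[1/\pi])$, where $\mathcal O$ is the henselian local ring of $X$ at a point of $Y$. The ring $\mathcal O[1/\pi]$ is a filtered colimit of smooth $K$-algebras of dimension $n$, and $Y$ has Nisnevich cohomological dimension at most $n$. Thus $T$ is bounded. For the same reason, Proposition \ref{prop:conv} for $k=K$ and (F1) show that $T(N\{w\})$ is $(w-c-3n)$-connective. By Lemma \ref{lem:dev}, it remains to prove the estimate for $\HZ/2$ in place of $N$.

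For $E=\HZ/2\{w\}$, the homotopy sheaf of $i^{-1}G$ in degree $w-q$ has stalks $H^{q,w}(\mathcal O[1/\pi],\Z/2)$. These vanish for $q>w$ by (F2). For $q\leq w$ they are $H^q_{\text{\'et}}(\mathcal O[1/\pi],\Z/2)$ by (F4), so the sheaf is
\[\mathcal N^q=R^q\rho_*(i^*Rj_*\Z/2),\qquad\rho\colon Y_{\text{\'et}}\to Y_{\mathrm{Nis}}.\]
By Artin's affine vanishing theorem, $\mathcal N^q=0$ for $q>n+c$. It therefore suffices to show that $\mathcal N^q$ is \emph{acyclic}, by which we mean that $H^a_{\mathrm{Nis}}(Y,\mathcal N^q)=0$ for $a>0$.

The sheaves $\ukm_q$ are acyclic, because they form a homotopy module and $\Sigma^\infty_+Y$ is a sum of spectra $\sph_\kappa\{t\}$. If $p$ is odd, then $i^*Rj_*\Z/2\simeq\Z/2\oplus\Z/2[-1]$. Hence $\mathcal N^q\cong\ukm_q\oplus\ukm_{q-1}$, and we are done.

Let $p=2$. Write $\Omega^q$ for the absolute differential forms on $Y$, $B^q$ for the exact forms, and $\nu^q$ for the logarithmic forms. By Bloch and Kato \cite[Corollary 1.4.1]{BK}, the \'etale sheaf $\mathcal M^q=i^*R^qj_*\Z/2$ surjects onto $\nu^q\oplus\nu^{q-1}$, and the kernel $\mathcal U$ has a finite filtration with quotients $\Omega^{q-1}$ or $B^q\oplus B^{q-1}$. The sheaves $\Omega^q$, $B^q$ and $\Omega^q/B^q$ are quasi-coherent for the module structure given by Frobenius, and $Y$ is affine. So their direct images under $\rho$ are acyclic and their higher direct images vanish. The same follows for $\mathcal U$.

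We have $\rho_*\nu^q\cong\ukm_q$ \cite{BK,GL}. The \'etale resolution of $\nu^q$ by the inverse Cartier operator shows that $R^a\rho_*\nu^q=0$ for $a\geq2$, and gives an exact sequence of Nisnevich sheaves
\[0\to\ukm_q\to\Omega^q\to\Omega^q/B^q\to R^1\rho_*\nu^q\to0.\]
The first three terms are acyclic, and hence so is the fourth. It follows that $\rho_*\mathcal M^q$ and $R^1\rho_*\mathcal M^q$ are acyclic, and that $R^a\rho_*\mathcal M^q=0$ for $a\geq2$. We conclude by the exact sequence
\[0\to R^1\rho_*\mathcal M^{q-1}\to\mathcal N^q\to\rho_*\mathcal M^q\to0.\qedhere\]
\end{proof}

The estimate loses only one degree for each dimension of $X_\kappa$. This is what allows it to survive both $\A^1$-localization and $\Gm$-stabilization.

\begin{proposition}\label{prop:ij}
The spectrum $(i^*j_*N_K)\{r\}(\kappa)$ is $(r-c)$-connective.
\end{proposition}
\begin{proof}
The $\Gm$-spectrum $j_*N_K$ has terms $X\mapsto N\{w\}(X_K)$. By the localization theorem, $i_*i^*j_*N_K$ is its smash product with the cofiber of $\Spec(K)_+\to\Spec(D)_+$. It is therefore the spectrum associated with a $\Gm$-prespectrum whose terms are the $\A^1$-localizations of the sheaves $\Psi(N\{w\})$.

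Nisnevich descent is a condition on squares, so it is preserved by colimits of presheaves of spectra. Hence the $\A^1$-localization of a Nisnevich sheaf of spectra $G$ is $|G(-\times\Delta^\bullet)|$. As $\Gm$ is compact, we obtain
\[(i^*j_*N_K)\{r\}(\kappa)\simeq\colim_s\big|\Psi(N\{r+s\})(\Delta^\bullet_{D+}\wedge\Gm^{\wedge s})\big|.\]
The term in simplicial degree $m$ is a retract of $\Psi(N\{r+s\})(\A^m_D\times\Gm^s)$. By Proposition \ref{prop:nearby} it is $(r-m-c)$-connective. The skeletal filtration shows that each realization is $(r-c)$-connective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:retract} and \ref{lem:mglpure}, $C(\MSL/\eta)=0$. So $\eta$ is invertible on $C(\MSL)$. Since $4=0$ in $\W(\F_p)$, the spectrum $C(\MSL)$ is killed by $4$. Let $D$ be small. The spectrum $C(N)\{r\}(\kappa)$ does not depend on $r$. Its connectivity tends to infinity with $r$, by Proposition \ref{prop:ij} and by Proposition \ref{prop:conv} for $\kappa/\F_p$. Hence it is zero. Thus $2$ is both invertible and nilpotent on $C(\MSL)\{r\}(\kappa)$, and we conclude by Lemma \ref{lem:small}.
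\end{proof}

\subsection{Residues}
We now know that the ring spectra $\HZ$, $\HZ/2$, $\MGL$, $\MSL$ and $M$ are pure. Let $E$ be one of them, and let $R$ be a filtered colimit of smooth $D$-algebras. The image of a class $a\in\pi_{*,*}(E_{R[1/\pi]})$ in $\pi_{*,*}((i^*j_*E_K)_{R/\pi})$ can be written uniquely as
\[\spe(a)+[\pi]\,\partial(a),\qquad\spe(a),\ \partial(a)\in\pi_{*,*}(E_{R/\pi}).\]
The maps $\spe$ and $\partial$ are natural in $E$ and $R$, and linear over $\pi_{*,*}(E_R)$. For $E=M$ we replace $[\pi]$ by $\eta[\pi]=\langle\pi\rangle-1$, so that $\partial$ preserves degrees. The localization sequence becomes a sequence of $M_*(R)$-modules
\begin{equation}\label{eq:loc}
\cdots\to M_{n+1}(R/\pi)\xrightarrow{i_*}M_n(R)\to M_n(R[1/\pi])\xrightarrow{\partial}M_n(R/\pi)\to\cdots.
\end{equation}
For $u\in D^\times$ we have $\partial\langle u\rangle=0$ and $\partial\langle u\pi\rangle=\langle\bar u\rangle$. So $\partial$ is the second residue on $\W(K)$. In the same way, it is the tame symbol on $\km_*(K)$.

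\section{The \texorpdfstring{$\eta$}{eta}-periodic ring and the pullback squares}\label{sec:5}
In this section we lift the polynomial generators to $\Z$, analyze the sequence \eqref{eq:loc}, and prove Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Generators over the integers}
\begin{lemma}\label{lem:gen}
The classes $y_{4m}$ in \textup{(F5)} can be chosen to come from $M_*(\Z)$.
\end{lemma}
\begin{proof}
Take $D=\Z_{(2)}$ and $\pi=2$, and put $g=\langle2\rangle-1\in M_0(\Z[1/2])$. Since $\langle2,2\rangle\cong\langle1,1\rangle$, we have $g^2=0$ over every field of characteristic $\neq2$. Hence $\partial(ga)=\spe(a)$ for $a\in M_*(\Q)$.

We also have $\chi(\spe(a))=\chi(a)$. To see this, lift $a$ to $A_*(\Q)$, and use that $\spe$ is natural in $E$ and is the identity of $\Laz_*$ for $E=\MGL$. By \eqref{eq:chiC} and Theorem \ref{thm:char2}, the map $\spe\colon M_{4m}(\Z[1/2])\to M_{4m}(\F_2)$ is therefore surjective.

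Choose $a_m$ with $\spe(a_m)=\partial(y_{4m})$. Then $y_{4m}-ga_m$ has zero residue at $2$, so it lifts to $M_{4m}(\Z)$. As $g^2=0$, the new classes are still polynomial generators over every field of characteristic $\neq2$.
\end{proof}

Fix such lifts and put $P=\Z[y_4,y_8,\dots]$. Let $y_2\in M_2(\F_2)$ be the class with $\chi(y_2)=\omega_2$. We have $\Hml_*=\Hml_{4*}\oplus\omega_2\Hml_{4*}$ and $\Hml_4=\F_2\,\omega_2^2$, so $y_2^2=y_4$ over $\F_2$. For a prime field $k$, put $P_k=P$ if $k\neq\F_2$, and $P_k=P\oplus y_2P$ if $k=\F_2$. By (F5), \eqref{eq:chiC} and Theorem \ref{thm:char2}, $M_*(F)\cong\W(F)\otimes P_k$ for every field $F/k$. Thus the homotopy sheaves of $M_k$ are
\begin{equation}\label{eq:sheaves}
\underline{\pi}_*(M_k)\cong\underline{\W}\otimes P_k.
\end{equation}

\subsection{Local rings}
Let $\mathrm{HW}\in\SH(k)$ be the zeroth truncation of $M_k$. For a regular noetherian $k$-scheme $X$ of finite dimension, put $H^a(X,\underline{\W})=\pi_{-a}\mathrm{HW}(X)$. By absolute purity in equal characteristic \cite[Appendix C]{DFJK}, the coniveau spectral sequence of $\mathrm{HW}(X)$ has a single row, whose first differential is given by the second residues. In particular, $H^0(X,\underline{\W})$ is the unramified Witt ring.

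The use of the real spectrum in the next proof follows Jacobson \cite{Jac17,Jac18}.

\begin{proposition}\label{prop:local}
Let $R$ be a regular local ring of smooth type.
\begin{enumerate}
\item If $R$ contains the prime field $k$, then $M_*(R)\cong\W(R)\otimes P_k$.
\item Suppose that $R$ has mixed characteristic and is regular over a discrete valuation ring $D$ with uniformizer $\pi$. Then $M_*(R[1/\pi])\cong\W(R[1/\pi])\otimes P$, and the residue $\partial\colon\W(R[1/\pi])\to\W(\bar R)$ is surjective with kernel $\W(R)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U=\Spec R$ in (1) and $U=\Spec R[1/\pi]$ in (2). We have to show that $M_0(U)\to H^0(U,\underline{\W})$ and $M_0(U)\otimes P_k\to M_*(U)$ are bijective, and in (2) that $\partial\colon M_0(U)\to M_0(\bar R)$ is surjective. The kernel of $\partial$ is then $\W(R)$, because $\partial$ is the restriction of the second residue of $R_{(\pi)}$.

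These assertions pass to filtered colimits. By Popescu's theorem, and by writing $D$ as in Lemma \ref{lem:small}, we may assume that $R$ is a local ring of a smooth scheme over $k$, or over a ring $D$ with finitely generated fraction field. By \eqref{eq:sheaves}, the two maps are bijective provided that $H^a(U,\underline{\W})=0$ for $a>0$. In case (1) this is (F1).

Consider case (2), and let $a>0$. The triangle in (F4) and the vanishing in (F2) give $H^a(U,\ukm_w)=0$. Hence $H^a(U,\underline{\I}^{w+1})\to H^a(U,\underline{\I}^w)$ is surjective for all $w\geq0$. The residue fields of $U$ have bounded virtual cohomological dimension. So for large $w$ the map $2\colon\I^w\to\I^{w+1}$ is bijective on all of them \cite[\S35]{EKM}, and therefore also on Gersten complexes. For large $w$, Jacobson's theorem \cite[Theorem 8.6]{Jac17} now gives
\[H^a(U,\underline{\I}^w)\cong H^a\big(U,\colim(\underline{\I}^w\xrightarrow{2}\underline{\I}^{w+1}\xrightarrow{2}\cdots)\big)\cong H^a(\Sper R[1/\pi],\Z).\]
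The ring $\bar R$ has positive characteristic, so $\Sper R[1/\pi]=\Sper R$. The real spectrum of a local ring has no higher cohomology \cite[\S19]{Sch}. We conclude that
\begin{equation}\label{eq:Iw}
H^a(U,\underline{\I}^w)=0\quad\text{for all }a>0\text{ and }w\geq0.
\end{equation}
The case $w=0$ is the required vanishing.

It remains to prove that $\partial$ is surjective. Let $\bar F$ be the fraction field of $\bar R$, and let $\beta\in\W(\bar R)\cap\I^w(\bar F)$. The class of $\beta$ in $\km_w(\bar F)$ is unramified, so it lies in $H^{w,w}(\bar R,\Z/2)$. Since $H^{w+2,w+1}(R,\Z/2)=0$, this class is the residue of an element of $H^{w+1,w+1}(U,\Z/2)$. By \eqref{eq:Iw}, the image of that element in $H^0(U,\ukm_{w+1})$ lifts to some $\alpha\in H^0(U,\underline{\I}^{w+1})$. Then
\[\beta-\partial\alpha\in\W(\bar R)\cap\I^{w+1}(\bar F).\]
The field $\bar F$ has finite transcendence degree over $\F_p$, so $\I^w(\bar F)=0$ for large $w$. Descending induction on $w$ finishes the proof.
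\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Rings containing a field are covered by Proposition \ref{prop:local}(1). Let $R$ have mixed characteristic $(0,p)$. The map $\partial$ in \eqref{eq:loc} is $P$-linear. By Proposition \ref{prop:local}, its kernel is $\W(R)\otimes P$. Its cokernel is zero for odd $p$, and is $\W(\bar R)\otimes y_2P$ for $p=2$. The kernel contributes to $M_*(R)$ in degrees $\equiv0\pmod4$, and the cokernel in degrees $\equiv1\pmod4$. This gives the stated ring with $\varepsilon=i_*(y_2)$. We have $\varepsilon^2=0$ because $M_2(R)=0$.

For $R=\Z$, purity gives a cofiber sequence $M(\Z)\to M(\Q)\to\bigoplus_pM(\F_p)$. The same argument applies, using the exact sequence $0\to\W(\Z)\to\W(\Q)\to\bigoplus_p\W(\F_p)\to0$ of \cite[Chapter IV]{MH}.
\end{proof}

\subsection{The pullback squares}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $L$ be an algebraic closure of the fraction field of $R$. The map $\chi$ factors through $M_*(L)$, so it has the description given in the introduction. If $2=0$ in $R$, then $\chi$ is surjective, and Proposition \ref{prop:square}(1) gives the right square.

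Suppose that $2\neq0$. Then $\chi\colon M_*(L)\to\Hml_{4*}$ is bijective. By Lemma \ref{lem:gen}, the image of $\chi$ is $\Hml_{4*}$ for each of $\Z$, $R$ and $L$. Proposition \ref{prop:square}(2) gives
\[A_*(R)\cong A_*(L)\times_{\Hml_{4*}}M_*(R).\]
It remains to identify $A_*(L)$ with $\pi_{2*}(\MSU)$ as a ring over $\Hml_{4*}$.

The same proposition for $\Z\to L$ shows that $A_*(\Z)\to A_*(L)$ is surjective, and that $\lambda$ maps its kernel $J_*$ isomorphically onto the kernel of $\chi$ on $M_*(\Z)$. We claim that $J_*$ is the same for all algebraically closed fields $L$ of characteristic $\neq2$.

If $n\not\equiv1\pmod4$, then $f$ is injective on $A_n(L)$ by Proposition \ref{prop:square}(1). So $J_n$ is the kernel of $f$ on $A_n(\Z)$. If $n\equiv1\pmod4$, consider the map $i_*\colon A_{n+1}(\F_2)\to A_n(\Z)$ given by Theorem \ref{thm:A}. Its image vanishes over $\Z[1/2]$, so it lies in $J_n$. By the proof of Theorem \ref{thm:B}, $\lambda$ maps this image onto $M_n(\Z)$. Hence the image equals $J_n$, and the claim follows.

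Using (F6), we obtain $A_*(L)\cong A_*(\Z)/J_*\cong A_*(\C)\cong\pi_{2*}(\MSU)$. These isomorphisms commute with $f$, and hence with the maps to $\Hml_{4*}$.
\end{proof}

\section{Ramified regular local rings}\label{sec:6}
In this section we prove Theorem \ref{thm:E}. Let $R$ be a regular local ring of mixed characteristic $(0,p)$ with $p$ odd. The prime $p$ is inverted in all spectra and groups below. We use two further results.
\begin{enumerate}
\item[(F7)] For a closed immersion of regular noetherian $\Z_{(p)}$-schemes, the purity transformation is an equivalence on cellular spectra with $p$ inverted. This is a theorem of Jin, in the form recalled in \cite[\S2.2(4)]{CD}.
\item[(F8)] If $V\to\Spec R$ is a projective local complete intersection morphism of virtual relative dimension $-w<0$, then its fundamental class in $H^{2w,w}(R)$ is zero \cite[Theorem 3.1]{CD}. This result of Chen and Ding does not assume resolution of singularities.
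\end{enumerate}
The spectra $\HZ$, $\mathrm f_q\MGL$ and $M$ are cellular, and so is the Witt spectrum $\mathrm{KW}$ \cite{RSO}. By (F7), the first pages of their coniveau spectral sequences consist of homotopy groups over the residue fields.

\begin{lemma}\label{lem:ramadm}
With $p$ inverted, $R$ is admissible.
\end{lemma}
\begin{proof}
By \cite{Pop19}, $R$ is a filtered colimit of regular local rings essentially of finite type over $\Z$, so we may assume that it is such a ring. A point $x$ of codimension $r$ contributes $H^{a-2r,w-r}(\kappa(x))$ to $H^{a,w}(R)$. Thus $H^{a,w}(R)=0$ if $w<0$ or $a>2w$, and $H^{0,0}(R)=\Z[1/p]$. Moreover, $H^{2w,w}(R)$ is generated by the classes of integral closed subschemes $Y$ of codimension $w$.

For each prime $l\neq p$, Gabber's theorem \cite{IT} gives a projective alteration $V\to Y$ of degree prime to $l$ with $V$ regular. The fundamental class of $V$ is this degree times the class of $Y$. By (F8), $H^{2w,w}(R)=0$ for $w>0$. The coniveau spectral sequence also shows that $\mathrm f_q\MGL\{w\}(R)$ is $(q-\dim R)$-connective. The proof of Lemma \ref{lem:adm} now applies.
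\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By Lemma \ref{lem:ramadm}, Proposition \ref{prop:square} holds for $R$ with $p$ inverted. The proof of Theorem \ref{thm:C} then gives the cartesian square.

Consider the coniveau spectral sequence
\[E_1^{a,q}=\bigoplus_{\operatorname{codim}x=a}M_q(\kappa(x))\Longrightarrow M_{q-a}(R),\qquad d_r\colon E_r^{a,q}\to E_r^{a+r,q+r-1}.\]
The map $M\to\mathrm{KW}$ identifies the row $q=0$ with the corresponding row for Witt groups, which is the Gersten--Witt complex $G^\bullet$ of \cite{BW}. The differentials are $P$-linear, so $E_2^{a,q}=H^a(G^\bullet)\otimes P_q$ by (F5).

If $H^a(G^\bullet)=0$ for all $a>0$, then $M_*(R)\cong H^0(G^\bullet)\otimes P=\W(R)\otimes P$. Otherwise, let $a>0$ be maximal with $H^a(G^\bullet)\neq0$. No nonzero differential enters or leaves the position $(a,0)$ from the second page on. Hence $M_{-a}(R)\neq0$, and the formula fails. For $\dim R\leq4$, the required exactness is a theorem of Balmer and Walter \cite{BW}.
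\end{proof}

\appendix
\section{The Conner--Floyd complex}\label{app}
The following facts are classical; see \cite{CF,CLP} and the summary in \cite[Appendix B]{Zol}.

There is a cofiber sequence $\MSU/\eta_{\mathrm{top}}\to\MU\xrightarrow{\Delta}\Sigma^4\MU$, and $\Delta$ has a right inverse. The groups $\Wall_n=\pi_{2n}(\MSU/\eta_{\mathrm{top}})\subset\Laz_n$ form a complex under the Bockstein operator $\delta\colon\Wall_n\to\Wall_{n-1}$. The cycles $\Cyc_*$ are a subring of $\Laz_*$, and $\Cyc_n$ is free of rank $\prt(n)-\prt(n-1)$. The group $\Cyc_2$ is generated by $9[\C\mathrm P^1]^2-8[\C\mathrm P^2]$. The boundaries $\Bnd_*$ are an ideal of $\Cyc_*$, and $\Hml_*=\Cyc_*/\Bnd_*$ is the polynomial $\F_2$-algebra on classes $\omega_2$ and $\omega_{4m}$, $m\geq2$.

The image of $\pi_{2n}(\MSU)$ in $\Wall_n$ is $\Bnd_n$ if $n\equiv2\pmod4$, and $\Cyc_n$ otherwise. The kernel is $(\Z/2)^{\prt(m)}$ if $n=4m+1$, and zero otherwise.

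\begin{thebibliography}{DFJK21}
\bibitem[Bac18]{Bac18} T. Bachmann, \emph{On the conservativity of the functor assigning to a motivic spectrum its motive}, Duke Math. J. 167 (2018).
\bibitem[Bac22]{Bac22} T. Bachmann, \emph{$\eta$-periodic motivic stable homotopy theory over Dedekind domains}, J. Topol. 15 (2022).
\bibitem[BE\O20]{BEO} T. Bachmann, E. Elmanto, P. A. \O stv\ae r, \emph{On \'etale motivic spectra and Voevodsky's convergence conjecture}, arXiv:2003.04006.
\bibitem[BF17]{BF} T. Bachmann, J. Fasel, \emph{On the effectivity of spectra representing motivic cohomology theories}, arXiv:1710.00594.
\bibitem[BH20]{BH20} T. Bachmann, M. J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.
\bibitem[BH26]{BH26} T. Bachmann, M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.
\bibitem[BK86]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
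\bibitem[BM76]{BM} E. Bombieri, D. Mumford, \emph{Enriques' classification of surfaces in char. $p$, III}, Invent. Math. 35 (1976).
\bibitem[BW02]{BW} P. Balmer, C. Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ec. Norm. Sup\'er. 35 (2002).
\bibitem[CD26]{CD} X. Chen, H. Ding, \emph{Comparison of Lazard ring and diagonal of algebraic cobordism}, arXiv:2612.15456.
\bibitem[CF66]{CF} P. E. Conner, E. E. Floyd, \emph{Torsion in $SU$-bordism}, Mem. Amer. Math. Soc. 60 (1966).
\bibitem[CHK97]{CHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).
\bibitem[CLP19]{CLP} G. Chernykh, I. Limonchenko, T. Panov, \emph{$SU$-bordism: structure results and geometric representatives}, Russian Math. Surveys 74 (2019).
\bibitem[DFJK21]{DFJK} F. D\'eglise, J. Fasel, F. Jin, A. A. Khan, \emph{On the rational motivic homotopy category}, J. \'Ec. polytech. Math. 8 (2021).
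\bibitem[Dru22]{Dru} A. Druzhinin, \emph{Stable $\A^1$-connectivity over a base}, J. Reine Angew. Math. 792 (2022).
\bibitem[EKM08]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS, 2008.
\bibitem[FS26]{FS} M. Frankland, M. Spitzweck, \emph{Towards the dual motivic Steenrod algebra in positive characteristic}, Math. Z. 312 (2026).
\bibitem[Gei04]{Gei} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. 248 (2004).
\bibitem[GL00]{GL} T. Geisser, M. Levine, \emph{The K-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).
\bibitem[HKO11]{HKO} P. Hu, I. Kriz, K. Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011).
\bibitem[Hoy15]{Hoy} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).
\bibitem[IT14]{IT} L. Illusie, M. Temkin, \emph{Expos\'e X. Gabber's modification theorem (log smooth case)}, Ast\'erisque 363--364 (2014).
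\bibitem[Jac17]{Jac17} J. Jacobson, \emph{Real cohomology and the powers of the fundamental ideal in the Witt ring}, Ann. K-Theory 2 (2017).
\bibitem[Jac18]{Jac18} J. Jacobson, \emph{Cohomological invariants for quadratic forms over local rings}, Math. Ann. 370 (2018).
\bibitem[Kat82]{Kat} K. Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor K-theory in characteristic two}, Invent. Math. 66 (1982).
\bibitem[Lev08]{Lev08} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).
\bibitem[Lev13]{Lev13} M. Levine, \emph{Convergence of Voevodsky's slice tower}, Doc. Math. 18 (2013).
\bibitem[LYZ21]{LYZ} M. Levine, Y. Yang, G. Zhao, \emph{Algebraic elliptic cohomology and flops II: $SL$-cobordism}, Adv. Math. 384 (2021).
\bibitem[MH73]{MH} J. Milnor, D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.
\bibitem[Mor05]{Mor05} F. Morel, \emph{The stable $\A^1$-connectivity theorems}, K-Theory 35 (2005).
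\bibitem[Mor12]{Mor12} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem[NRZ26]{NRZ} A. Nandy, O. R\"ondigs, E. Zolotarev, \emph{Slices of the special linear algebraic cobordism spectrum}, arXiv:2606.05020.
\bibitem[NZ26]{NZ} A. Nandy, E. Zolotarev, \emph{On the metalinear algebraic cobordism spectrum}, arXiv:2606.12001.
\bibitem[OVV07]{OVV} D. Orlov, A. Vishik, V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165 (2007).
\bibitem[Pop86]{Pop86} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986).
\bibitem[Pop19]{Pop19} D. Popescu, \emph{On a question of Swan}, with an appendix by K. \v{C}esnavi\v{c}ius, Algebr. Geom. 6 (2019).
\bibitem[PW23]{PW} I. Panin, C. Walter, \emph{On the algebraic cobordism spectra $MSL$ and $MSp$}, St. Petersburg Math. J. 34 (2023).
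\bibitem[R\"on26]{Ron} O. R\"ondigs, \emph{The zeroth stable homotopy groups of motivic spheres over the integers}, arXiv:2610.03069.
\bibitem[RS\O16]{RSO} O. R\"ondigs, M. Spitzweck, P. A. \O stv\ae r, \emph{Cellularity of hermitian K-theory and Witt-theory}, arXiv:1603.05139.
\bibitem[Sch94]{Sch} C. Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.
\bibitem[Spi10]{Spi10} M. Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).
\bibitem[Spi18]{Spi18} M. Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).
\bibitem[Spi20]{Spi20} M. Spitzweck, \emph{Algebraic cobordism in mixed characteristic}, Homology Homotopy Appl. 22 (2020).
\bibitem[Voe98]{Voe98} V. Voevodsky, \emph{$\A^1$-homotopy theory}, Doc. Math., Extra Vol. I (1998).
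\bibitem[Voe03]{Voe03} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).
\bibitem[Yak21]{Yak} M. Yakerson, \emph{The unit map of the algebraic special linear cobordism spectrum}, J. Inst. Math. Jussieu 20 (2021).
\bibitem[Zol24]{Zol} E. Zolotarev, \emph{The geometric diagonal of the special linear algebraic cobordism}, arXiv:2409.16962.
\end{thebibliography}
\end{document}
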